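\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newcommand{\subgp}[1]{\langle{#1}\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{Subset sums in abelian groups: beyond the quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of $k\ge2$ elements of a finite abelian group, with $S\cap(-S)=\emptyset$. Balandraud, Girard, Griffiths and Hamidoune proved that $S$ has at least $k(k-1)/2+3$ subset sums, unless the sums of some non-empty subset cover more than half of the subgroup it generates. With the same exception, we prove for large $k$ and every $0\le r\le(\frac12-\eps)k$ that
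\[
|\Sigma(S)|\ge (r+1)\left(\binom{k-r+1}{2}+1\right)+\binom{r+1}{3},
\]
unless some subset of more than $k-r$ elements has its sums dense in an arithmetic progression of cosets. The bound is best possible for each such $r$, and is false for $r=\lfloor k/2\rfloor$. We also find, for every $d$, the best constant $c_d$ such that $|\Sigma(S)|\ge(c_d-o(1))k^{d+1}$ unless a positive proportion of $S$ has its sums dense in a coset progression of rank less than $d$.
\end{abstract}

\section{Introduction}

For a subset $S$ of a finite abelian group $G$, let
\[
\Sigma(S)=\Big\{\sum_{x\in X}x:\ X\subseteq S\Big\}.
\]
We call $S$ \emph{asymmetric} if $S\cap(-S)=\emptyset$, and we write $\Delta(n)=n(n+1)/2$.

Erd\H os and Heilbronn~\cite{EH} gave the first quadratic lower bound on $|\Sigma(S)|$ in $\Z_p$. For asymmetric sets, Olson~\cite{Ol} essentially obtained the bound $\Delta(|S|)+1$ when $|\Sigma(S)|\le p/2$, and Balandraud~\cite{Ba} proved that $|\Sigma(S)|\ge\min(p,\Delta(|S|)+1)$. In other groups one must allow for subgroups. DeVos, Goddyn, Mohar and \v S\'amal~\cite{DGMS} and Griffiths~\cite{Gr} gave quadratic bounds when $\Sigma(S)$ is \emph{aperiodic}, meaning that its stabiliser is trivial. Our starting point is the main theorem of~\cite{BGGH}.

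\begin{theorem}[Balandraud, Girard, Griffiths and Hamidoune]\label{thm:old}
An asymmetric set $S\subseteq G$ of size $k\ge2$ satisfies one of the following.
\begin{itemize}
\item[$(i)$] $|\Sigma(S)|\ge k(k-1)/2+3$.
\item[$(ii)$] Some non-empty $S'\subseteq S$ has $|\Sigma(S')|>|\subgp{S'}|/2$.
\end{itemize}
\end{theorem}

When $|G|$ is odd they raise the bound to $\Delta(k)$, and in almost all cases to $\Delta(k)+1$. The set $\{1,\dots,k\}$ shows that one can go no further while subgroups are the only exception. We show that after admitting one more exception, progressions of cosets, there are exact bounds all the way from $k^2/2$ to nearly $k^3/12$.

A \emph{coset progression of rank at most $d$} is a set of the form
\[
g_0+H+\{n_1g_1+\dots+n_dg_d:\ 0\le n_i\le N_i\},
\]
where $H$ is a subgroup. For $d=1$ we simply say \emph{progression}. A set $S$ is \emph{$C$-linear} if $\Sigma(S)$ lies in a progression of size at most $C|\Sigma(S)|$. Put
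\[
F(k,r)=(r+1)\big(\Delta(k-r)+1\big)+\binom{r+1}{3}=\frac{k^3-(k-2r)^3}{12}+O(k^2).
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $k_0$ and $C$ with the following property. Let $S$ be an asymmetric subset of a finite abelian group, with $|S|=k\ge k_0$, and let $r$ be an integer with $0\le r\le(\frac12-\eps)k$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $|\Sigma(S)|\ge F(k,r)$.
\item[$(ii)$] Some non-empty $S'\subseteq S$ has $|\Sigma(S')|>|\subgp{S'}|/2$.
\item[$(iii)$] Some $S'\subseteq S$ with $|S'|>k-r$ is $C$-linear.
\end{itemize}
\end{theorem}

For $r=0$, property $(iii)$ is impossible. So for large sets Theorem~\ref{thm:old} holds with the bound $\Delta(k)+1$ in every group. For $r=1$ the bound becomes $k(k-1)+2$, unless $S$ itself is $C$-linear. The value $F(k,r)$ is best possible for every $r$ in the stated range. The range is also asymptotically best possible, since the statement fails for $r=\lfloor k/2\rfloor$.

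A subgroup is a coset progression of rank $0$. It is therefore natural to ask what becomes of Theorem~\ref{thm:old} when $(ii)$ allows any rank less than $d$. We answer this asymptotically. Let $\omega_d$ be the volume of the unit ball of $\R^d$, with $\omega_0=1$, and let
\[
c_d=2\left(\frac{\omega_{d-1}}{(d+1)\,\omega_d}\right)^{d},\qquad\text{so that}\qquad c_1=\frac12,\quad c_2=\frac{8}{9\pi^2},\quad c_3=\frac{27}{2048}.
\]

\begin{theorem}\label{thm:rank}
For every $d\ge1$ there is $C_d$, and for every $\eps>0$ there are $\delta>0$ and $k_0$, such that every asymmetric subset $S$ of a finite abelian group with $|S|=k\ge k_0$ satisfies one of the following.
\begin{itemize}
\item[$(i)$] $|\Sigma(S)|\ge(c_d-\eps)k^{d+1}$.
\item[$(ii)$] For some $S'\subseteq S$ with $|S'|\ge\delta k$, the set $\Sigma(S')$ lies in a coset progression of rank at most $d-1$ and size at most $C_d|\Sigma(S')|$.
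\end{itemize}
The constant $c_d$ is best possible.
\end{theorem}

The closest earlier work is that of Carpenter, Defant and Kravitz~\cite{CDK}, who describe the sets of $k$ positive reals with $O(k^2)$ subset sums. For each \emph{fixed} number of exceptional elements they find the precise threshold, and their bound on the length of the progression depends on that number. They also prove a lower bound of order $k^{d+1}$ for subsets of $\R^d$ that are not concentrated on a hyperplane. For integers, the link between the exponent $d+1$ and progressions of rank $d$ goes back to Szemer\'edi and Vu~\cite{SV}, and was refined by Conlon, Fox and Pham~\cite{CFP}; these results do not give sharp constants. In general abelian groups, Han, Liu and Zhong~\cite{HLZ} have obtained exact results near $k^2/2$ for large zero-sum free sets.

Our theorems appear to be new even over the reals.

\begin{corollary}\label{cor:real}
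$(a)$ Let $k,r,C$ be as in Theorem~\ref{thm:main}, and let $A$ be a set of $k$ positive reals with $|\Sigma(A)|<F(k,r)$. Then there are $\alpha>0$ and $A'\subseteq A\cap\alpha\Z$ with $|A'|>k-r$ and $\sum_{x\in A'}x/\alpha\le C|\Sigma(A')|$.

$(b)$ Let $k,\eps,\delta$ be as in Theorem~\ref{thm:rank}. If $A\subseteq\R^d$ is asymmetric, $|A|=k$, and no proper subspace contains $\delta k$ elements of $A$, then $|\Sigma(A)|\ge(c_d-\eps)k^{d+1}$.
\end{corollary}

The main application in~\cite{BGGH} was to symmetric sets, and it extends in the same way. Here we make no claim of sharpness for $r\ge1$.

\begin{corollary}\label{cor:sym}
Let $k,r,C$ be as in Theorem~\ref{thm:main}. Let $S=-S\subseteq G\setminus\{0\}$ have $2k$ elements, with $\Sigma(S)$ aperiodic. Then either $|\Sigma(S)|\ge2F(k,r)-1$, or some symmetric subset of $S$ with more than $2(k-r)$ elements is $2C$-linear.
\end{corollary}

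Our proofs need $k$ to be large, so they do not improve Theorem~\ref{thm:old} for small sets. We have not tried to optimise $k_0$ or $C$.

The article is organised as follows. Section~\ref{sec:deduce} gives the extremal examples and deduces the corollaries. Section~\ref{sec:tools} collects our tools, and Section~\ref{sec:proof} proves the two theorems. We first discard $o(k)$ elements and compare $\Sigma(S)$ with the lattice points of a zonotope, whose volume we then minimise. To reach the exact bound, we recover the discarded elements by Olson's method.

\section{Examples and consequences: Corollaries~\ref{cor:real} and~\ref{cor:sym}}\label{sec:deduce}

Let $A\subseteq\Z^n$ be finite and asymmetric, and reduce it modulo a sufficiently large prime $p$. This preserves asymmetry, and also the rank and the number of subset sums of each subset. Property $(ii)$ of Theorem~\ref{thm:main} fails for the reduced set. Moreover, a coset progression in $\Z_p^n$ with fewer than $p$ elements has $H=\{0\}$. If it has rank at most $d-1$ and contains $\Sigma(A')$, then $A'$ has rank at most $d-1$.

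For Theorem~\ref{thm:main}, let $0\le r<k$ and take
\[
A_r=\{(i,0):1\le i\le k-r\}\cup\{(i,1):1\le i\le r\}.
\]
There are $\Delta(k-r)+1+n(r-n)$ sums with second coordinate $n$, so $|\Sigma(A_r)|=F(k,r)$. No line through $0$ contains more than $k-r$ points of $A_r$, so $(iii)$ fails and the bound is sharp. A calculation gives
\begin{equation}\label{eq:Fdiff}
F(k,r+1)-F(k,r)=\tfrac12\big((k-2r)^2-3k+4r+2\big).
\end{equation}
For $r=\lfloor k/2\rfloor$ and $k\ge3$ this is negative, and $A_{r+1}$ then satisfies none of $(i)$, $(ii)$, $(iii)$.

For Theorem~\ref{thm:rank}, take one point from each pair $\pm x$ of non-zero lattice points in the ball of radius $R$ about $0$ in $\R^d$. Then $k\sim\omega_dR^d/2$, and each hyperplane contains $o(k)$ of the points. Uniformly over unit vectors $\theta$,
\[
\frac12\sum_x|x\cdot\theta|\sim\frac14\int_{|y|\le R}|y_1|\,dy=\frac{\omega_{d-1}R^{d+1}}{2(d+1)}.
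\]
So the subset sums lie in a ball of asymptotically this radius, which contains $(c_d+o(1))k^{d+1}$ lattice points.

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Identify $\subgp A$ with $\Z^n$ and reduce modulo a large prime $p$. Part $(b)$ follows from the remarks above. In $(a)$ we obtain a $C$-linear set $A'$ with $|A'|>k-r$. Its sums lie in an arithmetic progression through $0$, with difference $g$ say, and of length $N\le C|\Sigma(A')|$. Write $x\equiv n_xg$ with $0<|n_x|<N$ for $x\in A'$. As $p$ is large, $n_yx=n_xy$ holds in $\Z^n$, and $|\sum n_x|<N$. Hence $x=\alpha|n_x|$ for some $\alpha>0$, and the $n_x$ all have the same sign.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
As shown in~\cite[Section 2]{BGGH}, we have $S=S_+\cup(-S_+)$, where $S_+$ is asymmetric and fails $(ii)$, and Kneser's theorem gives $|\Sigma(S)|\ge2|\Sigma(S_+)|-1$. Apply Theorem~\ref{thm:main} to $S_+$. If $\Sigma(S')$ lies in a progression $P$, then $\Sigma(S'\cup(-S'))$ lies in the progression $P-P$, of size at most $2|P|$.
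\end{proof}

\section{Some tools and techniques}\label{sec:tools}

We write $nY$ for the $n$-fold sumset. The next result is the Bogolyubov--Ruzsa lemma of Green and Ruzsa~\cite{GR}; see also~\cite[Theorem 1.1]{Sa}.

\begin{theorem}\label{thm:BR}
If $Y\subseteq G$ is non-empty and $|2Y|\le\kappa|Y|$, then $2Y-2Y$ contains a set $H+\{\sum_{i\le e}n_ig_i:|n_i|\le N_i\}$ of size $\gg_\kappa|Y|$, where $H$ is a subgroup and $e=O_\kappa(1)$.
\end{theorem}

Under the same hypothesis, Pl\"unnecke's inequality gives $|nY|\le\kappa^n|Y|$. Ruzsa's covering lemma states that, for non-empty $M$, we have $Y\subseteq X+M-M$ for some $X\subseteq Y$ with $|X|\le|Y+M|/|M|$. See~\cite{TV} for both.

We use two standard bases for a norm on $\R^d$. An \emph{Auerbach basis} consists of unit vectors whose coordinate functionals have dual norm $1$. A \emph{reduced basis} is a basis $v_1,\dots,v_d$ of $\Z^d$ with $\|\sum t_iv_i\|\gg_d\max_i|t_i|\|v_i\|$ for all real $t_i$; it exists by John's theorem and lattice reduction.

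The zonotope $Z=\sum_i[0,1]x_i\subseteq\R^d$ has volume $\sum|\det(x_{i_1},\dots,x_{i_d})|$, summed over $i_1<\dots<i_d$. We shall apply to it Petty's projection inequality, which is trivial for $d=1$.

\begin{theorem}[Petty~\cite{Pe}]\label{thm:petty}
Let $Z\subseteq\R^d$ be a convex body. Let $\|z\|$ be $|z|$ times the $(d-1)$-dimensional volume of the projection of $Z$ onto $z^\perp$. This is a norm, and its unit ball has volume at most $(\omega_d/\omega_{d-1})^d\vol(Z)^{1-d}$.
\end{theorem}

Finally, if $n$ positive integers take no value more than $y$ times, then their sum is at least
\begin{equation}\label{eq:pack}
\sum_{i=1}^n\lceil i/y\rceil\ge\frac{n(n+y)}{2y}.
\end{equation}
Indeed, equality holds when $y$ divides $n$. In between, the left side is linear in $n$ and the right side is convex.

\subsection{Olson's method}

Put $\lambda_B(x)=|(B+x)\setminus B|$, and for $x\in S$ put $\partial_S(x)=|\Sigma(S)|-|\Sigma(S\setminus\{x\})|$. The function $\lambda_B$ is even and subadditive, and $\lambda_{\Sigma(S)}(x)\le\partial_S(x)$; see~\cite{Ol} or~\cite[Section 3]{BGGH}. Changing the signs of elements of an asymmetric set only translates its subset sums, and we do this freely.

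If the sets $X+ix$ $(0\le i<j)$ are disjoint and $\lambda_B(x)\le\lambda$, then
\begin{equation}\label{eq:chain}
\Big|B\cap\bigcup_{0\le i<j}(X+ix)\Big|-\lambda\ \ge\ j\big(|B\cap X|-\lambda\big).
\end{equation}
To see this, note that the chains $b,b+x,\dots,b+(j-1)x$ with $b\in B\cap X$ are disjoint, so at most $\lambda$ of them leave $B$.

Following~\cite{BGGH}, we call an asymmetric set \emph{valid} if property $(ii)$ of Theorem~\ref{thm:old} fails. An asymmetric set of size $t$ has at least $2t$ subset sums~\cite[Section 3]{BGGH}. Together with Theorem~\ref{thm:old}, this shows that for valid $S$ and every subgroup $H$,
\begin{equation}\label{eq:valid}
|S\cap H|\le\min\big(|H|/4,\ \sqrt{|H|}+1\big).
\end{equation}

\subsection{Covers}

A \emph{cover of rank $e$} is a homomorphism $\phi:\Gamma\to G$, where $\Gamma=\Z^e\times H$, the group $H$ is finite, and $\phi$ is injective on $H$. We always write $h=|H|$. Let $\bar u\in\Z^e$ be the first component of $u\in\Gamma$, and let $\Gamma(D)=\{u:\bar u\in D\}$ for $D\subseteq\R^e$. A \emph{lift} $\tilde T$ of $T\subseteq G$ consists of one preimage of each element. To a lift we attach
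\[
Z=\sum_{x\in\tilde T}[0,1]\bar x\qquad\text{and}\qquad K=Z-Z.
\]
Thus $\Sigma(\tilde T)\subseteq\Gamma(Z)$, and $K$ is a translate of $2Z$. Call a family of lattice vectors an \emph{$h$-family} if, for each $v\ne0$, at most $h$ members lie in $\{v,-v\}$. If $T$ is asymmetric, the vectors $\bar x$ form an $h$-family.

\medskip\noindent\textbf{Folding.}
If $0\ne v\in\ker\phi$, then $\Gamma'=\Gamma/(\ker\phi\cap\Gamma(\R\bar v))$ is a cover of rank $e-1$. If $D'$ is the image of $D$ in $\R^e/\R\bar v$, then by adding multiples of $v$ we see that
\begin{equation}\label{eq:fold}
\phi(\Gamma'(D'))\subseteq\phi\big(\Gamma(D+[0,1]\bar v)\big).
\end{equation}

\noindent\textbf{Rank one.}
Here $\bar u$ is the \emph{height} of $u$, and $w(u)=h|\bar u|$ is its \emph{weight}. An \emph{interval} is a set $I=\Gamma([a,b])$. Its image is a progression of size $\min(|I|,|\phi(\Gamma)|)$, and every progression containing $0$ is the injective image of an interval in some cover. The set $I-I$ consists of the elements of weight less than $|I|$. If $w(u)>0$, then $\subgp u$ has index $w(u)$, and each of its cosets meets $I$ in $\lfloor|I|/w(u)\rfloor$ or $\lceil|I|/w(u)\rceil$ consecutive terms.

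\medskip\noindent\textbf{Extension.}
Suppose $\phi$ is injective on the interval $I$, and let $x\in G$. Let $j\ge1$ be least such that $jx=\phi(u)$ for some $u\in I-I$. Then the sets $\phi(I)+ix$ $(0\le i<j)$ are disjoint. Put
\[
\Gamma'=(\Gamma\oplus\Z\xi)/\subgp{j\xi-u},\qquad\phi(\xi)=x,
\]
and give $\xi$ the height $\bar u/j$. A torsion element of $\Gamma'$ has the form $i\xi-v$ with $0\le i<j$ and $\bar v=i\bar u/j$, so that $v\in I-I$. If it lies in the kernel, then $i=0$ and hence $v=0$. So, after rescaling heights, $\Gamma'$ is a cover of rank one, and it contains $\Gamma$ with index $j$.

Let $I'$ be the smallest interval of $\Gamma'$ containing $I\cup(I+u)$. It contains $I+i\xi$ for $0\le i\le j$. Counting in each coset of $\Gamma$ gives
\begin{equation}\label{eq:ext}
|I'|\le j\big(|I|+w(u)\big)\le2j|I|,
\end{equation}
where $w(u)$ is the weight in $\Gamma$.

\medskip\noindent\textbf{Full sets.}
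A non-empty valid set $T$ is \emph{full} if it has a lift to a cover of rank one such that $\Sigma(\tilde T)$ contains an interval of size at least $(1-10^{-4})|\Gamma(Z)|$. For a full set we fix such a lift, let $J$ be a longest interval in $\Sigma(\tilde T)$, and put $L=|J|$.

\begin{obs}\label{obs:full}
If $T$ is full, then $|\phi(\Gamma)|\ge2L\ge|\Gamma(Z)|$, $|\Sigma(T)|\ge L$, and $T$ is $2$-linear. If $T$ is a maximal full subset of a valid set $S$, then no $x\in S\setminus T$ has a preimage of weight less than $L$, and so $\phi(J)$ and $\phi(J)+x$ are disjoint.
\end{obs}

The first assertions hold because validity gives $|\phi(J)|\le|\phi(\Gamma)|/2$. For the last, adjoining an element of weight $w<L$ lengthens both $J$ and $\Gamma(Z)$ by $w$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rank}}\label{sec:proof}

From now on $k$ is large. Asymptotic notation refers to $k\to\infty$ and may depend on $d$, $\delta$ and $\eps$, but not on the group. We first state the ingredients and deduce the theorems from them.

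\begin{proposition}\label{prop:zono}
Fix $d\ge1$ and $0<\delta\le10^{-5}$, and put $m=k^{(d+1)/(d+2)}$. Let $S\subseteq G$ satisfy $\delta k\le|S|\le k$ and $|\Sigma(S)|\le k^{d+1}$. Then there are sets $T'\subseteq T\subseteq S$ with
\[
|S\setminus T'|=o(k)\qquad\text{and}\qquad|\Sigma(T')|\ge(1-\delta)|\Sigma(T)|,
\]
and a lift of $T'$ to a cover of rank $e\le d$, such that:
\begin{itemize}
\item[$(a)$] for each $c\in\R^e$, the set $\Sigma(T)$ contains a translate of $\phi(\Gamma(c+(1-\delta)Z))$;
\item[$(b)$] each proper subspace of $\R^e$ misses at least $m$ of the vectors $\bar x$;
\item[$(c)$] $|\Sigma(T)|\gg m^e\max(h,k)$.
\end{itemize}
Moreover, one of the following holds, where $C_d$ depends only on $d$.
\begin{itemize}
\item[$(A)$] $\Sigma(T')$ lies in a coset progression of rank at most $d-1$ and size at most $C_d|\Sigma(T')|$.
\item[$(B)$] $e=d$ and $|\Sigma(S)|\ge(1-\delta)^dh\vol(Z)$. For each proper subspace $E$, the elements of $T'$ with $\bar x\in E$ have $o(km^d)$ subset sums.
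\end{itemize}
\end{proposition}

The next two lemmas bound the volume in $(B)$. In both, $Z$ is the zonotope of the family.

\begin{lemma}\label{lem:ball}
Given $d$ and $\eps>0$, there is $\delta>0$ such that an $h$-family of $s$ vectors in $\Z^d$, with at most $\delta s$ members in each proper subspace, has $h\vol(Z)\ge(c_d-\eps)s^{d+1}$.
\end{lemma}

\begin{lemma}\label{lem:plane}
Consider an $h$-family of $s$ non-zero vectors in $\Z^2$, and let $a$ be the largest number of members on a line through $0$. Then $12h\vol(Z)\ge s^3-\max(2a-s,0)^3$.
\end{lemma}

Two lemmas deal with rank one.

\begin{lemma}\label{lem:isfull}
If, in Proposition~\ref{prop:zono}, $S$ is valid and $e\le1$, then $T$ is full.
\end{lemma}

\begin{lemma}\label{lem:exact}
A full set of sufficiently large size $a$ has $L\ge\Delta(a)+1+\frac16\big(\min(h,a)^2-1\big)$.
\end{lemma}

The last two lemmas pass from a structured subset to the whole set.

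\begin{lemma}\label{lem:grow}
Let $\beta,\lambda>0$ and $B=\Sigma(S)$, and suppose $\lambda_B(x)\le\lambda$ for all $x\in S$. Let $T\subseteq S$, and let $P\supseteq\Sigma(T)$ be a progression. Call $b\in\Sigma(S\setminus T)$ \emph{good} if
\[
|B\cap(b+P)|\ge\lambda+\beta|P|,
\]
and \emph{bad} otherwise. Suppose that some $b$ is good, and that $b+P$ meets $b'+P$ whenever $b$ and $b'$ are bad. Then $S$ is $C$-linear, with $C$ depending only on $\beta$.
\end{lemma}

\begin{lemma}\label{lem:rows}
Let $T\ne S$ be a maximal full subset of a valid set $S$, and put $\rho=|S\setminus T|$. Suppose $0<\eps<1$ and $\partial_S(x)\le(2-\eps)L$ for all $x\in S$. Then either $S$ is $C$-linear, with $C$ depending only on $\eps$, or
\[
|\Sigma(S)|\ge(\rho+1)L+\tfrac16\big(\rho^3-\rho\min(h,\rho)^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose $(i)$ fails. As $c_d\le1$, we may apply Proposition~\ref{prop:zono}, with $\delta$ small in terms of $d$ and $\eps$. If $(A)$ holds we are done. If $(B)$ holds, then by Lemma~\ref{lem:ball} some proper subspace contains at least $\delta k$ of the vectors. Apply the proposition again to the corresponding elements. They have $o(km^d)$ subset sums, so $(c)$ forces $e<d$, and $(A)$ holds. This gives $(ii)$ with $\delta/2$ in place of $\delta$. Sharpness was shown in Section~\ref{sec:deduce}.
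\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be valid, with $|\Sigma(S)|<F(k,r)$. We use Proposition~\ref{prop:zono} with $d=2$, so that $m=k^{3/4}$, and with $3\delta\le(\eps/10)^3$.

Suppose first that $r=0$. Then $(c)$ forces $e\le1$. By Lemma~\ref{lem:isfull} there is a maximal full subset $T$ of size $k-o(k)$. If $T\ne S$, then Observation~\ref{obs:full} and Lemma~\ref{lem:exact} give $|\Sigma(S)|\ge2L\ge k^2-o(k^2)$. If $T=S$, they give $|\Sigma(S)|\ge\Delta(k)+1$. Both contradict our assumption, and the case $r=0$ is proved.

Now let $r\ge1$. Choose $r'\ge0$ least such that some subset of size $k'=k-r+r'$ has fewer than $F(k',r')$ sums. Then $r'\ge1$ by the case just treated. Also $k'\ge k/2$, $r'\le(\frac12-\eps)k'$ and $k'-r'=k-r$. So we may replace $S,k,r$ by this subset and $k',r'$. By minimality, every $x\in S$ now satisfies
\[
\partial_S(x)\le\lambda:=F(k,r)-F(k-1,r-1)-1=\Delta(k-r)+\Delta(r-1)\le k^2/2.
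\]
Apply Proposition~\ref{prop:zono} to $S$.

\medskip\noindent\textbf{Case I. $e=2$ and $(A)$ holds.}
Let $P$ be the progression in $(A)$. By $(c)$ we have $|\Sigma(T')|\gg k^{5/2}$, so $|\Sigma(T')|\ge\lambda+|P|/(2C_2)$. In Lemma~\ref{lem:grow}, applied to $T'$ with $\beta=1/(2C_2)$, every $b$ is therefore good. So $(iii)$ holds with $S'=S$.

\medskip\noindent\textbf{Case II. $e\le1$ or $(B)$ holds.}
We claim that $S$ has a full subset of size at least $k-r-\eps k/10$. For $e\le1$ this follows from Lemma~\ref{lem:isfull}. If $(B)$ holds, then $h\ll k^{3/2}$ by $(c)$. So by~\eqref{eq:valid} the number of non-zero vectors $\bar x$ is $s=k-o(k)$. Lemma~\ref{lem:plane} and the bound $|\Sigma(S)|<F(k,r)$ show that some line contains $a$ of them, where
\[
\max(2a-s,0)^3\ge(k-2r)^3-3\delta k^3\ge(k-2r-\eps k/10)^3.
\]
Hence $a\ge k-r-\eps k/20-o(k)$. These $a$ elements have $o(km^2)$ sums, so a second application of the proposition gives rank at most $1$. Lemma~\ref{lem:isfull} now proves the claim.

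Let $T$ be a maximal full subset of size $a\ge k-r-\eps k/10$, and put $\rho=k-a$. Since $T$ is $2$-linear, we may assume $\rho\ge r$. We have $(k-r)^2-r^2\ge2\eps k^2$, and $L>a^2/2$ by Lemma~\ref{lem:exact}. Therefore
\[
\lambda\le(k-r)^2-\eps k^2+k\le a^2-\eps k^2/2\le(2-\eps)L.
\]
By Lemma~\ref{lem:rows}, either $(iii)$ holds with $S'=S$, or the inequality of that lemma holds. Since $\rho\le a$, that inequality and Lemma~\ref{lem:exact} give
\[
|\Sigma(S)|\ge(\rho+1)(\Delta(a)+1)+\frac{\rho^3-\rho}{6}=F(k,\rho).
\]
But $r\le\rho\le(1-\eps)k/2$, so $F(k,\rho)\ge F(k,r)$ by~\eqref{eq:Fdiff}, a contradiction.
\end{proof}

\subsection{Filling a zonotope: A proof of Proposition~\ref{prop:zono}}

We spend a few elements on building a coset progression, and use it to absorb rounding errors in the zonotope of the rest. This plan follows the work on integers in~\cite{SV,CFP}.

Start with $T=S$. While deleting at most $m\log k$ elements can reduce $|\Sigma(T)|$ to less than $1-\delta$ times its value, delete them. This happens $O(\log k)$ times, so $|S\setminus T|=o(k)$. We shall choose $T'$ with $|T\setminus T'|=O(m)$, which then guarantees $|\Sigma(T')|\ge(1-\delta)|\Sigma(T)|$.

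\medskip\noindent\textbf{Step I. Building a progression.}
Start with $U_1=\emptyset$, and write $B_1=\Sigma(U_1)$. While some $x\in T\setminus U_1$ has $\lambda_{B_1}(x)>k^{-1/2}|B_1|$, add it to $U_1$. This stops after $O(k^{1/2}\log k)$ steps. Construct $U_2$ and $B_2$ from $T\setminus U_1$ in the same way. Put $T'=T\setminus(U_1\cup U_2)$ and $A=T'\cup\{0\}\cup(-T')$.

By subadditivity, $\lambda_{B_i}(y)\le jk^{-1/2}|B_i|$ for $y\in jA$. Averaging over $B_i$, we find for each $j$ an element $b_i\in B_i$ with
\begin{equation}\label{eq:avg}
|(b_i+jA)\setminus B_i|\le jk^{-1/2}|jA|.
\end{equation}
In particular $|jA|\le2k^{d+1}$ for $j\le k^{1/2}/2$. So for some power of two $j\le k^{1/8}$, the set $Y=jA$ has $|2Y|\le2^{8d+9}|Y|$.

Let $M\subseteq4Y$ be given by Theorem~\ref{thm:BR}. Since $|Y+M|\le|5Y|\ll|M|$, we have $Y\subseteq X+2M$ with $X\subseteq Y$ and $|X|=O(1)$. The set $Q=2M+\sum_{x\in X}\{0,\pm x\}$ satisfies $A\subseteq Q\subseteq nY$ with $n=O(1)$. It has the form $\phi(\Gamma(D))$ for a cover of rank $e=O(1)$ and a box $D=\prod[-N_i,N_i]$, where the $N_i$ are positive integers.

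Put $W=(e+1)nY$, so that $|2W|\ll|W|$. By~\eqref{eq:avg} there are $b_1,b_2$ such that each $B_i-b_i$ misses only $o(|W|)$ elements of $2W$. Given $z\in W$, some $y\in W$ therefore has $y\in B_1-b_1$ and $z-y\in B_2-b_2$. So $B_1+B_2$ contains a translate of $W\supseteq(e+1)Q$.

\medskip\noindent\textbf{Step II. Rounding and folding.}
Every point of $Z$ equals $\sum\theta_x\bar x$ with $\theta_x\in[0,1]$ and at most $e$ of the $\theta_x$ fractional: take a vertex of the polytope of all representations. Lift $T'$ into $\Gamma(D)$. Given $c$, choose $u_0\in\Gamma(c+D)$. Then
\[
\Gamma(c+Z)\subseteq u_0+\Sigma(\tilde T')+\Gamma((e+1)D).
\]
Since $\Sigma(T)=B_1+B_2+\Sigma(T')$, property $(a)$ holds even with $Z$ in place of $(1-\delta)Z$.

Fix $\eta=\delta/(e+1)$. While $\Gamma(\eta K)$ contains a non-zero $v\in\ker\phi$, fold along $v$. The segment $[0,1]\bar v$ lies in a translate of $\eta Z$. So by~\eqref{eq:fold}, if $(a)$ held for $\theta Z$ before a fold, it holds for $(\theta-\eta)Z$ afterwards. There are at most $e$ folds. At the end $(a)$ holds, and $\phi$ is injective on every set $\Gamma(c+\eta Z)$.

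Next, while some proper subspace misses fewer than $m$ of the vectors, delete those elements from $T'$ and restrict the cover to the span of the remaining vectors. This preserves both properties, costs $O(m)$ elements in total, and yields $(b)$. We again write $e$ for the rank.

\medskip\noindent\textbf{Step III. Bounding the rank.}
Property $(c)$ is clear if $e=0$, so let $e\ge1$. Covering $K$ by $O(1)$ translates of $\eta Z$ gives $|\Gamma(K)|\ll|\Sigma(T)|$.

The norm with unit ball $K$ has dual norm $f\mapsto\sum_x|f(\bar x)|$. An Auerbach basis therefore shows that $\sum_x\|\bar x\|\le e$. So $V=\Gamma(\frac emK)$ contains all but fewer than $m$ elements of the lift. Hence $|V|\gg\max(h,k)$, and by $(b)$ its vectors span $\R^e$.

Choose $y_1,\dots,y_e\in V$ with $|\det(\bar y_1,\dots,\bar y_e)|$ maximal. By Cramer's rule, the vectors of $V$ have coordinates in $[-1,1]$ in this basis. So the translates $V+3\sum n_iy_i$, with integers $0\le n_i\le m/(6e^2)$, are disjoint. They lie in $\Gamma(K)$, which proves $(c)$. Since $k^d=o(m^{d+1})$, it follows that $e\le d$.

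\medskip\noindent\textbf{Step IV. The alternative.}
Using a reduced basis, we can enclose $\phi(\Gamma(K))\supseteq\Sigma(T')$ in a coset progression of rank at most $e$ contained in $\phi(\Gamma(\kappa K))$, where $\kappa$ depends only on $d$. The body $(\kappa+1)K$ is covered by a number of translates of $Z/2$ that depends only on $d$. So if $e<d$, then $(a)$ gives $(A)$. If $e=d$ and $\Gamma(K)$ contains a non-zero $v\in\ker\phi$, fold along $v$ before constructing the progression. It then has rank at most $d-1$ and, by~\eqref{eq:fold}, lies in $\phi(\Gamma((\kappa+1)K))$. Again $(A)$ holds.

Otherwise $e=d$ and $\phi$ is injective on every $\Gamma(c+Z)$. Averaging $(a)$ over $c\in[0,1]^d$ gives the volume bound in $(B)$. The vectors outside a proper subspace $E$ have more than $m$ subset sums modulo $E$. So the elements with $\bar x\in E$ have at most $k^{d+1}/m=o(km^d)$ subset sums. \qed

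\subsection{Volumes of zonotopes: Proofs of Lemmas~\ref{lem:ball} and~\ref{lem:plane}}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Fix a small $\gamma>0$. We claim that, if $\delta$ is small enough, every convex body $D=-D$ contains at most
\begin{equation}\label{eq:count}
\gamma s+\tfrac12h(1+d\gamma)^d\vol(D)
\end{equation}
members. Take coordinates in a reduced basis $v_1,\dots,v_d$ for the norm defined by $D$, ordered by increasing norm.

If $d\ge2$ and $\|v_{d-1}\|>\gamma$, then the last two coordinates take $O_{d,\gamma}(1)$ values on $D\cap\Z^d$. This set then lies in $O_{d,\gamma}(1)$ proper subspaces, and the claim follows.

Otherwise, attach to each lattice point of $D$ the unit cube spanned by $v_1,\dots,v_{d-1}$. This shows that the number of lattice points with last coordinate $n$ is at most the volume of the corresponding slice of $(1+d\gamma)D$. By the Brunn--Minkowski inequality these volumes do not increase with $|n|$, so their sum over $n\ne0$ is at most $(1+d\gamma)^d\vol(D)$. The slice $n=0$ contains at most $\delta s$ members, and the claim follows.

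Now use the norm of Theorem~\ref{thm:petty}, and let $u_1\le\dots\le u_s$ be the norms of the members. The determinant formula gives $\sum u_i=d\vol(Z)$. Applying~\eqref{eq:count} to the ball of radius $u_i$, we obtain
\[
i-\gamma s\le\tfrac12h\big((1+d\gamma)u_i\,\omega_d/\omega_{d-1}\big)^d\vol(Z)^{1-d}.
\]
Take $d$th roots and sum over $i>\gamma s$. The left sides contribute at least $\frac d{d+1}((1-\gamma)s)^{1+1/d}$. Rearranging gives
\[
h\vol(Z)\ge(1-\gamma)^{d+1}(1+d\gamma)^{-d}c_d\,s^{d+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
We use induction on $s$; there is nothing to prove if $a=s$. Let $x$ be a vertex of the convex hull of the members and their negatives. Write $x=\nu x_0$ with $x_0$ primitive and $\nu\ge1$. Suppose $\mu$ members equal $\pm x$ and $t$ members lie on the line $\R x$. With $y=\nu h$ we have
\[
y\ge t+h-\mu\ge t\ge\mu.
\]
Deleting these $\mu$ members reduces $h\vol(Z)$ by $\mu D$, where $D=y\sum_z|\det(x_0,z)|$ and $z$ runs over the family.

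Choose a linear form $f$ with $f(x)=1$ and $0<|f(z)|<1$ for all members $z\ne\pm x$, and change signs so that $f(z)>0$. For $i\ne0$, at most $\nu$ lattice points $z$ have $\det(x_0,z)=i$ and $0<f(z)<1$. So each non-zero value of $\det(x_0,z)$ is taken by at most $y$ members.

\medskip\noindent\textbf{Case I. $a\ge s/2$.}
With $\rho=s-a$, we must show that $h\vol(Z)\ge\rho a^2/2+\rho^3/6$. Choose $x$ off a line containing $a$ members. Those members give determinants of one sign. Apply~\eqref{eq:pack} to the positive and the negative determinants separately. By convexity,
\[
2D\ge a(a+y)+(\rho-t)(\rho-t+y)\ge a^2+\rho^2+t(a-\rho)\ge a^2+\rho^2.
\]
Since $\mu\rho^2/2\ge(\rho^3-(\rho-\mu)^3)/6$, the induction step follows.

\medskip\noindent\textbf{Case II. $a<s/2$.}
After the deletion, $12h\vol(Z)\ge(s-\mu)^3-\mu^3$ by induction. So it suffices to prove that $4D\ge s^2-s\mu+\mu^2$. Take two vertices on different lines, and let $x$ be one whose line has no more members than the other.

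If $t^2\le(s-t)h$, then~\eqref{eq:pack}, with $2y$ in place of $y$, gives
\[
4D\ge(s-t)(s-t+2y)\ge s^2-t^2+2(s-t)(h-\mu)\ge s^2-(s-t)\mu\ge s^2-s\mu+\mu^2.
\]
Otherwise $t(t+h)>sh$. Treat separately $t$ members on the other line, among which no determinant occurs more than $h$ times. Then
\[
4D\ge(s-2t)(s-2t+2y)+2yt(t+h)/h\ge s(s-2t)+2ts=s^2.\qedhere
\]
\end{proof}

\subsection{The case of rank one: Proofs of Lemmas~\ref{lem:isfull} and~\ref{lem:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:isfull}]
Put $G_0=\phi(\Gamma)$. Since $|\Sigma(T)|<2|\Sigma(T')|$, we have $T\subseteq G_0$, and validity gives $|\Sigma(T)|\le|G_0|/2$. By $(a)$ this excludes $e=0$.

Let $N=|\Gamma(Z)|$. By $(b)$ the segment $Z$ has length at least $m$. So by $(a)$, the set $\Sigma(T)$ contains the image of an interval $J_0$ with $|J_0|\ge(1-2\delta)N$. It follows that
\[
|G_0|\ge2|\Sigma(T)|\ge(2-4\delta)N.
\]
Let $P=\phi(\Gamma(Z))\supseteq\Sigma(T')$. For $\sigma\in\Sigma(T\setminus T')$,
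\[
|P\cap(P+\sigma)|\ge2|\Sigma(T')|-|\Sigma(T)|\ge(1-4\delta)N.
\]
On the other hand $\lambda_P(\sigma)=\min(w,N,|G_0|-N)$, where $w$ is the least weight of a preimage of $\sigma$. Hence $w\le4\delta N$, whatever signs are chosen for the elements of $T\setminus T'$.

Lift these elements with least weight, choosing signs so that their heights are non-negative. The weights of their partial sums increase in steps of at most $4\delta N$, and avoid $(4\delta N,8\delta N]$. So their total weight is at most $4\delta N$. Thus $\Sigma(\tilde T)$ lies in an interval of size at most $(1+4\delta)N<|G_0|$. The copy of $\phi(J_0)$ in $\Sigma(T)$ therefore lifts to an interval in $\Sigma(\tilde T)$. As $(1-2\delta)/(1+4\delta)\ge1-10^{-4}$, the set $T$ is full.
\end{proof}

The next argument is close in spirit to the treatment of progressions of cosets in~\cite[Section 4.1]{BGGH} and~\cite[Section 3]{HLZ}.

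\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Put $\delta=10^{-4}$. Change signs so that all heights in $\tilde T$ are non-negative. Let $w$ be the total weight, so that $|\Gamma(Z)|=w+h$. Let $t=|\tilde T\cap H|$ and $n=a-t$.

Suppose the conclusion fails. Then $w+h\le a^2$, and $J$ omits at most $\delta a^2$ elements of $\Gamma(Z)$. If $h\ge2$, validity shows that $J$ omits $H$, so $h\le\delta a^2$. By~\eqref{eq:valid} we have $t\le a/2$, whence $h\le w/n\le2a$ and $t=O(\sqrt a)$. By~\eqref{eq:pack},
\[
\tfrac12a(a+h)-o(a^2)\le\tfrac12n(n+h)\le w\le L+\delta a^2\le\Delta(a)+1+\tfrac16ha+\delta a^2.
\]
Thus $h\le4\delta a$ and $w\le\Delta(a)+2\delta a^2$.

Put $v=\lfloor a/(2h)\rfloor$ and $q=|\Gamma([1,v])\setminus\tilde T|$. Adding these $q$ elements and applying~\eqref{eq:pack} gives $w+qa/2\ge\frac12n(n+h)+qn$. Also
\[
\tfrac12n(n+h)=\Delta(a)+\tfrac12(h-2t-1)a-\tfrac12t(h-t).
\]
By~\eqref{eq:valid}, $t=0$ if $h=1$, and $h-2t-1\ge h/4$ otherwise. Therefore
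\begin{equation}\label{eq:gain}
w\ge\Delta(a)+(h-1+q)a/9,
\end{equation}
and in particular $h+q\le20\delta a$.

We claim that $\Sigma(\tilde T)$ contains every $g$ of positive height with $2q+2h<w(g)\le\delta a^2$. Suppose first that $\bar g\le v$. There are $w(g)-h$ elements $x\in\Gamma([1,\bar g-1])$. At most $2q$ of them have $x$ or $g-x$ outside $\tilde T$, and at most $h$ have $2x=g$. So $g$ is a sum of two distinct elements of $\tilde T$.

If $\bar g>v$, subtract distinct elements of $\tilde T\cap\Gamma([v/4,v/2])$ until the height lies in $(v/2,v]$. At least $a/10$ such elements are available. Each has weight at least $a/9$, so at most $9\delta a$ are used. For the remainder there are at least $a/5$ choices of $x$ as above, and at most $2q+h+18\delta a$ fail to give two distinct unused elements of $\tilde T$. This proves the claim.

By taking complements of subsets we obtain the same statement at the top of $\Gamma(Z)$. Together with $J$, this shows that $\Sigma(\tilde T)$ contains every $g\in\Gamma(Z)$ with $2q+2h<w(g)<w-2q-2h$. So $L\ge w-4q-5h$. If $h+q\ge2$, then~\eqref{eq:gain} gives
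\[
L\ge\Delta(a)+(h+q)(a/18-5)\ge\Delta(a)+1+h^2/6.
\]
If $h=1$ and $q=0$, then $0,1,2\in\Sigma(\tilde T)$ as well, and $L=w+1\ge\Delta(a)+1$. In both cases the conclusion holds after all.
\end{proof}

\subsection{Growing a progression: A proof of Lemma~\ref{lem:grow}}

In this proof implied constants depend only on $\beta$. Since a good element exists, $|P|\ge\lambda$.

\medskip\noindent\textbf{Claim.} If a coset of a subgroup $G'$ contains $f$ elements of $B$, with $f\ge(1+\beta)\lambda$ and $f\gg|G'|$, then $S$ is $O(1)$-linear.

\smallskip
Indeed, adjoin the elements of $S$ to $G'$ one at a time, ending with $G^*=G'+\subgp S$. By~\eqref{eq:chain}, $|B|\ge[G^*:G'](f-\lambda)\gg|G^*|$. As $G^*$ is a progression containing $B$, the claim follows.

\medskip
Write $P=\phi(I)$, with $\phi$ injective on the interval $I$, and put $\gamma=\beta|P|$ and $R=S\setminus T$. While some $x\in R$ lies outside $\phi(I-I)$, extend the cover by $x$, replace $I$ by $I'$, and multiply $\gamma$ by the index $j\ge2$. By~\eqref{eq:chain} we always have
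\begin{equation}\label{eq:inv}
|B\cap(b+\phi(I))|\ge\lambda+\gamma\qquad\text{for every good }b.
\end{equation}
Call a step \emph{short} if its element $u$ has $w(u)\le8\lambda|I|/\gamma$. After $n$ steps $\gamma\ge2^n\beta\lambda$. So, as long as all steps are short, \eqref{eq:ext} gives
\[
|I|/\gamma\le\beta^{-1}\prod_{n\ge0}\big(1+2^{3-n}/\beta\big)=:M.
\]
If $\phi$ ceases to be injective on $I$, then $\phi(I)$ is a subgroup, and the Claim finishes the proof.

Suppose we meet a step that is not short, and put $w=w(u)<|I|$. Fix a good $b$, and mark the elements $v\in\Gamma'$ with $b+\phi(v)\in B$. Each coset of $\subgp\xi$ meets $\Gamma$ in a coset of $\subgp u$, and so meets $I$ in at most $2|I|/w$ elements. Hence the marked elements of $I$ lie in at least $\gamma w/(2|I|)>4\lambda$ cosets of $\subgp\xi$.

Let $G'=\phi(\Gamma')$. Since $|G'|\ge j|I|$, some interval $I''\supseteq I$ of $\Gamma'$ maps bijectively onto $G'$. The subgroup $\subgp\xi$ has index $w$, so its cosets cut $I''$ into chains of length at least $|G'|/(2w)$. At most $\lambda_B(x)+\lambda_B(-x)\le2\lambda$ chains contain both marked and unmarked elements. Therefore
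\[
|B\cap(b+G')|\ge\frac{\gamma w}{4|I|}\cdot\frac{|G'|}{2w}\ge\frac{|G'|}{8M},
\]
and again the Claim finishes the proof.

We may thus assume that the process ends with $R\subseteq\phi(I-I)$ and $|I|\le M\gamma\le M|B|$. Lift $R$ into $I-I$, and let $I^*$ be the smallest interval containing $I+\Sigma(\tilde R)$. Then $B$ lies in the progression $\phi(I^*)$, of size $N$ say.

We can find $\lfloor N/(2|I|)\rfloor$ subintervals of $I^*$ of size $2|I|$ with disjoint images. Adding or removing one summand at a time moves $I$ from one end of $I^*$ to the other, in steps of weight less than $|I|$. So each subinterval contains a translate of $I$ by an element of $\Sigma(\tilde R)$. Since $P\subseteq\phi(I)$, at most one of the corresponding elements of $\Sigma(R)$ is bad. By~\eqref{eq:inv},
\[
|B|\ge\Big(\frac N{2|I|}-2\Big)\frac{|I|}M,
\]
and hence $N\le6M|B|$. \qed

\subsection{The elements outside a full subset: A proof of Lemma~\ref{lem:rows}}

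Put $B=\Sigma(S)$, $\lambda=(2-\eps)L$ and $G_0=\phi(\Gamma)$. Fix $x\in S\setminus T$, and let $R=S\setminus(T\cup\{x\})$. Choose an interval $I\supseteq\Gamma(Z)$ of size $\min(4L,|G_0|)$. Extension by $x$ gives an index $j$ and a progression $P=\phi(I')\supseteq\Sigma(T\cup\{x\})$, with $|P|\le8jL$. Define good and bad elements of $\Sigma(R)$ as in Lemma~\ref{lem:grow}, with $\beta=\eps^2/256$.

Let $b$ be bad, and put $f=|B\cap(b+P)|$. By Observation~\ref{obs:full} we have $f\ge2L$. So $\eps f/2\le f-\lambda<\beta|P|$, which gives $f<\eps jL/16$. Consider the $L$ disjoint chains
\[
b+\phi(v)+ix\quad(0\le i\le j/8),\qquad v\in J.
\]
They start in $B$ and lie in $b+P$. At most $8f/j<\eps L/2$ of them stay in $B$. So more than $\lambda/2$ of them contain a point of $(B+x)\setminus B$, a set of size at most $\lambda$. In particular $j\ge8$, and the chains of any two bad elements share a point.

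If some element is good, Lemma~\ref{lem:grow} now applies and we are done. Assume then that all are bad. Define $\psi:\Z\oplus\Gamma\to G$ by $\psi(i,v)=ix+\phi(v)$. Comparing the chains of $b$ with those of $0$, we find that
\[
\Sigma(R)\subseteq\psi(E),\qquad\text{where }E=\{(i,v):|i|\le j/8,\ w(v)<L\}.
\]
Suppose $\psi(i,v)=0$, with $|i|<j$ and $w(v)<4L$. Then $i=0$ by the minimality of $j$. If $|G_0|\ge4L$, then $v=0$ too. If $|G_0|<4L$, we obtain the same conclusion by reading second coordinates modulo $\ker\phi$, and in that case we do so from now on.

Lift $R$ into $E$, lift $x$ to $(1,0)$, and keep the lift of $T$. As $\psi$ has no non-trivial zero on $E+E-E$, induction on the number of summands gives $\Sigma(\tilde R)\subseteq E$. Two elements of $\Sigma(\tilde S)$ therefore differ by some $(i,v)$ with $|i|\le j/4+1<j$ and $w(v)<4L$. So $\psi$ is injective on $\Sigma(\tilde S)$.

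Change signs so that all first coordinates are non-negative. By the maximality of $T$, no $z\in R$ has first coordinate $0$. If $z$ had first coordinate at least $2$, then the $2L$ sums in $J+\{0,\tilde x\}+\sum_{y\in R}\tilde y$ could not be formed without $z$, contrary to $\partial_S(z)\le\lambda$. So $S\setminus T$ lifts to distinct elements $(1,v_1),\dots,(1,v_\rho)$, where $w(v_i)<L$ and some $v_i$ is $0$.

If $|G_0|<4L$, then $B$ lies in $G_0+\{0,x,\dots,\rho x\}$ and has at least $L$ elements in each of these cosets. So $S$ is $4$-linear.

Otherwise, order the $v_i$ by height. Consecutive ones differ by less than $L$ in weight. So the translates of $J$ by the sums of $n$ distinct $v_i$ together form an interval. Its size is $L$ plus $h$ times the difference between the largest and smallest heights of such sums. Summing over $0\le n\le\rho$ gives
\[
|B|\ge(\rho+1)L+h\sum_{i<i'}(\bar v_{i'}-\bar v_i).
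\]
For $c\in\Z$, let $n_c$ be the number of $v_i$ of height at most $c$, and let $d_c=n_c-n_{c-1}\le\min(h,\rho)$. With $q(n)=n(\rho-n)$, the last term above equals
\[
h\sum_cq(n_c)\ge\sum_cd_c\,\frac{q(n_{c-1})+q(n_c)}2=\int_0^\rho q(t)\,dt-\frac16\sum_cd_c^3\ge\frac{\rho^3-\rho\min(h,\rho)^2}6.
\]
This completes the proof. \qed

\end{document}
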